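\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\step}[2]{\par\medskip\noindent\emph{Step #1: #2.}\ }
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title{Cyclic and permanent factors in the Bloch space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Limani and Nicolau which splits a bounded analytic function into a factor that is cyclic in the Bloch space and an inner factor with the permanence property. The factors come directly from Beurling's theorem, and the maximum principle shows that their singular measures are mutually singular. The splitting is unique when the permanent factor is taken maximal. A Riesz product shows that without this requirement the uniqueness assertion is false.
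\end{abstract}

\maketitle

\section{Introduction}

Write $\D$ for the unit disc, $\T$ for the unit circle, $dA$ for area measure and $dm$ for normalized arc length. The Bloch space $\B$ and the Sobolev space $W^1$ consist of the analytic functions in $\D$ for which, respectively,
\[
\|u\|_{\B}=|u(0)|+\sup_{z\in\D}(1-|z|)|u'(z)|,\qquad
\|g\|_{W^1}=|g(0)|+\int_\D|g'|\,dA
\]
is finite. We have $H^\infty\subset\B$ and $W^1\subset H^1$, and $\B$ is the dual of the separable space $W^1$ under the Cauchy pairing \cite{ACP}. For bounded $u$ this pairing is $\int_\T u\bar g\,dm$. The shift is weak-star continuous on $\B$, so the weak-star closure $[f]$ of the polynomial multiples of $f\in\B$ is shift invariant. One calls $f$ \emph{cyclic} if $[f]=\B$, or equivalently if $1\in[f]$. An inner function $\Theta$ has the \emph{permanence property} if $[\Theta]\cap H^\infty=\Theta H^\infty$.

For a finite measure $\mu$ on $\T$ we put
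\[
H(\mu)(z)=\int_\T\frac{\zeta+z}{\zeta-z}\,d\mu(\zeta),\qquad S_\mu=e^{-H(\mu)},
\]
and we identify an integrable function $Y$ with the measure $Y\,dm$. Every nonzero $f\in H^\infty$ factors as $FBS_\mu$, with $F$ outer, $B$ a Blaschke product and $\mu$ positive and singular.

In the Bergman spaces, Korenblum \cite{K} and Roberts \cite{R} split $\mu$ into a permanent part, carried by countably many Beurling--Carleson sets, and a cyclic part. In $\B$, outer functions are cyclic by work of Brown and Shields \cite{BS}, and Anderson, Fern\'andez and Shields \cite{AFS} found a cyclic singular inner function. The Bloch space counterpart of the Korenblum--Roberts splitting is due to Limani and Nicolau \cite[Theorem 1.1]{LN}. We prove it in the following form.

\begin{thm}\label{main}
Let $f=FBS_\mu$ be a nonzero function in $H^\infty$. There is exactly one decomposition $\mu=\mu_P+\mu_C$ into mutually singular positive measures with the following properties.
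\begin{enumerate}
\item[(i)] $\Theta_0=BS_{\mu_P}$ has the permanence property. In particular, $[\Theta_0]\neq\B$ unless $\Theta_0$ is constant.
\item[(ii)] $FS_{\mu_C}$ is cyclic in $\B$.
\item[(iii)] $[f]=[\Theta_0]$.
\end{enumerate}
Moreover, $\mu_P$ is the largest positive measure $\lambda\le\mu$ such that $BS_\lambda$ has the permanence property.
\end{thm}

The proof in \cite{LN}, the only earlier one known to us, works in duals of abstract regular spaces. After preparatory results on model spaces and outer factors, it exhausts the Borel sets $E$ for which $S_{\mu|_E}$ has the permanence property. If the remainder $\mu_C$ is not cyclic, it finds a nonzero permanent measure $\nu\le\mu_C$ and appeals to maximality. A further argument is needed at that point, since $\nu$ is not known to be a restriction of $\mu$. Our proof needs none of these preparations and no exhaustion. Beurling's theorem produces $\Theta_0$ at once, and everything else follows from Proposition \ref{key}, which also settles the point just raised.

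Condition (iii) is not part of the statement in \cite{LN}. There, uniqueness is asserted under (i) and (ii) alone, although it is justified by the maximality of $\mu_P$. We do not prove that literal assertion, because our second result shows it to be false.

\begin{thm}\label{example}
Let $w$ be positive and non-decreasing on $(0,1]$, with $w(t)/t\to\infty$ as $t\to0^+$. There are a singular probability measure $\mu$, a compact set $E\subset\T$ with $0<\mu(E)<1$, and a constant $C$ such that:
\begin{enumerate}
\item[(i)] $\mu(J)\le Cw(m(J))$ for every arc $J$;
\item[(ii)] $S_\mu\in W^1$, and both $S_\mu$ and $S_{\mu|_{\T\setminus E}}$ have the permanence property;
\item[(iii)] $S_{\mu|_E}$ is cyclic in $\B$.
\end{enumerate}
\end{thm}

Thus for $f=S_\mu$ the two different pairs $(\mu,0)$ and $(\mu|_{\T\setminus E},\mu|_E)$ both satisfy (i) and (ii) of Theorem \ref{main}. This cannot happen in the Bergman spaces, where divisors of permanent inner functions are permanent. Parts (i) and (ii) also give a short proof, up to the constant $C$, of \cite[Theorem 1.4]{LN}, which answered a question of Brown and Shields.

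Section \ref{sec2} contains the entire proof of Theorem \ref{main}. Section \ref{sec3} constructs the example and is not needed for that proof.

\section{Beurling's theorem and the permanence property}\label{sec2}

\subsection{The inner function of an invariant subspace}
We use Beurling's theorem in its standard $H^\infty$ form: every nonzero weak-star closed ideal of $H^\infty$ equals $\Theta H^\infty$ for an inner function $\Theta$, unique up to a constant factor \cite[Chapter II, \S7]{G}.

\begin{lemma}\label{beurling}
For each nonzero $f\in H^\infty$ there is an inner function $\Theta_f$ with $[f]\cap H^\infty=\Theta_fH^\infty$. It satisfies $[\Theta_f]=[f]$, and hence has the permanence property. If $f_1\in H^\infty$ and $f\in f_1H^\infty$, then $[f]\subset[f_1]$ and $\Theta_{f_1}$ divides $\Theta_f$.
\end{lemma}

\begin{proof}
Since $W^1\subset H^1$, the inclusion $H^\infty\to\B$ is weak-star continuous. So $[f]\cap H^\infty$ is weak-star closed in $H^\infty$. It is shift invariant and the polynomials are weak-star dense in $H^\infty$, so it is an ideal. This gives $\Theta_f$. If $f\in f_1H^\infty$, then $f$ lies in the ideal $[f_1]\cap H^\infty$, which proves the last assertion. Taking $f_1=\Theta_f$ gives $[f]\subset[\Theta_f]$, and the opposite inclusion holds because $\Theta_f\in[f]$.
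\end{proof}

\subsection{A repeated singular factor cannot be absorbed}

\begin{prop}\label{key}
Let $\Theta$ be an inner function with the permanence property, and let $\psi=S_\sigma$, $\sigma\ne0$, be a singular inner divisor of $\Theta$. Then $\Theta\notin[\psi\Theta]$.
\end{prop}

\begin{proof}
By permanence, $\Theta/S_{\sigma/2}\notin[\Theta]$. Choose $g\in W^1$ which annihilates $[\Theta]$ but not $\Theta/S_{\sigma/2}$. Then $\Theta\bar g$ is the boundary function of some $h\in H^1$ with $h(0)=0$, and $\int_\T h/S_{\sigma/2}\,dm\neq0$. Hence $S_{\sigma/2}$ does not divide $h$. Write $h=IO$ with $I$ inner and $O$ outer. Then $\psi$ does not divide $I^2$, that is,
\begin{equation}\label{notH1}
Ih/\psi\notin H^1.
\end{equation}
Also $|g|\le|O|$ in $\D$, since $|g|=|O|$ on $\T$. We assume that $\Theta\in[\psi\Theta]$ and contradict \eqref{notH1}.

\step{1}{An estimate on a level set}
Let $q$ be a polynomial and $u=q\psi\Theta$. Consider the Green potential
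\[
V_u(z)=\frac2\pi\int_\D|u'(\xi)g'(\xi)|\,\log\left|\frac{1-\bar z\xi}{z-\xi}\right|dA(\xi).
\]
It is superharmonic, with $V_u(0)<\infty$ because $u\in\B$ and $g\in W^1$. We claim that
\begin{equation}\label{level}
|qIh|\le4V_u\quad\text{on}\quad\Omega=\{z\in\D:2|\psi(z)|<|I(z)|\}.
\end{equation}
We have $\Delta(u\bar g)=4u'\overline{g'}$, and the Poisson integral of $u\bar g|_\T$ is the $H^1$ function $q\psi h$. Green's formula on the discs $r\D$, with $r\to1$, therefore gives
\[
|q\psi|\,|h-\Theta\bar g|=|q\psi h-u\bar g|\le V_u\quad\text{in }\D.
\]
On $\overline\Omega\cap\D$ we have $|\Theta g|\le|\psi O|\le|h|/2$, and so $|q\psi h|\le2V_u$. On $\partial\Omega\cap\D$, where $|I|=2|\psi|$, this reads $|qIh|\le4V_u$.

It follows that the function $s$ equal to $(|qIh|-4V_u)^+$ in $\Omega$, and to $0$ elsewhere, is subharmonic in $\D$. Since $\psi$ is inner, $s$ vanishes near the end of almost every radius. Since $0\le s\le\|q\|_\infty|h|$ and $h\in H^1$, the means of $s$ over the circles $r\T$ tend to $0$ as $r\to1$. Hence $s=0$, which is \eqref{level}.

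\step{2}{Passing to the limit}
Put $\rho(\xi)=(1+|g'(\xi)|)\log(1/|\xi|)$, and note that $\rho(\xi)/(1-|\xi|)$ is integrable over $\D$. Weak-star convergent sequences in $\B$ are bounded and converge locally uniformly. So, by dominated convergence, $u\mapsto\int_\D u'b\rho\,dA$ is weak-star sequentially continuous on $\B$ for each $b\in L^\infty(\D)$. By the Krein--\v Smulian theorem it is weak-star continuous. Thus $u\mapsto(u(0),u')$ is continuous from the weak-star topology of $\B$ to the weak topology of $\mathbb C\oplus L^1(\rho\,dA)$.

Weak and norm closures of a subspace coincide. Our assumption therefore yields polynomials $q_n$ such that $u_n=q_n\psi\Theta$ satisfies
\[
|u_n(0)-\Theta(0)|+\int_\D|u_n'-\Theta'|\,\rho\,dA\longrightarrow0 .
\]
In particular, $M=\sup_nV_{u_n}(0)$ is finite, and $q_n\to1/\psi$ pointwise off the countable zero set of $\Theta$. Using \eqref{level} in $\Omega$ and $|I|\le2|\psi|$ outside $\Omega$, we obtain
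\[
|Ih/\psi|\le4\liminf_{n\to\infty}V_{u_n}+2|h|
\]
off that zero set. By Fatou's lemma and superharmonicity, the means of $|Ih/\psi|$ over all circles $r\T$ are at most $4M+2\|h\|_{H^1}$. This contradicts \eqref{notH1}.
\end{proof}

\subsection{The decomposition}

\begin{proof}[Proof of Theorem \ref{main}]
The inner function $\Theta_f$ divides $f$. It is divisible by $B$, because evaluations of a function and its derivatives at points of $\D$ are weak-star continuous. So we may write $\Theta_f=BS_{\mu_P}$ with $0\le\mu_P\le\mu$, and we set $\mu_C=\mu-\mu_P$. Lemma \ref{beurling} gives (i) and (iii).

Let $\sigma=\min(\mu_P,\mu_C)$. Then $S_\sigma$ divides $\Theta_f$ and $S_\sigma\Theta_f$ divides $f$, so that $\Theta_f\in[f]\subset[S_\sigma\Theta_f]$. Proposition \ref{key} forces $\sigma=0$. Hence $\mu_P\perp\mu_C$.

For $f_1=FS_{\mu_C}$, the function $\Theta_{f_1}$ divides $S_{\mu_C}$, and by Lemma \ref{beurling} it also divides $BS_{\mu_P}$. It is therefore constant, which proves (ii).

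If $\lambda\le\mu$ and $BS_\lambda$ has the permanence property, Lemma \ref{beurling} with $f_1=BS_\lambda$ gives $\lambda\le\mu_P$. Finally, (i) and (iii) imply $\Theta_0H^\infty=[f]\cap H^\infty$, and this determines $\mu_P$.
\end{proof}

\section{Riesz products and cyclic divisors}\label{sec3}

Given positive integers with $N_{n+1}\ge3N_n$, let
\[
X_n(\zeta)=\prod_{j=1}^n\bigl(1+\tfrac12\Re\zeta^{N_j}\bigr),\qquad 0<X_n\le2^n.
\]
The measures $X_n\,dm$ converge weak-star to a singular probability measure $\mu$, the Riesz product \cite[Chapter V, \S7]{Z}. Expanding the product shows that
\begin{equation}\label{fourier}
\widehat\mu(k)=\widehat X_n(k),\qquad|k|<N_{n+1}/2 .
\end{equation}
We say that a statement holds \emph{for rapidly increasing $(N_n)$} if it holds whenever each $N_{n+1}$ exceeds a threshold depending on $N_1,\dots,N_n$ but not on later terms. Finitely many such statements can be arranged simultaneously.

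\subsection{Riesz products and $W^1$}

\begin{lemma}\label{oscillation}
Let $Y\ge0$ be a smooth function on $\T$ and $Y_N=Y(1+\frac12\Re\zeta^N)$. Then
\[
\limsup_{N\to\infty}\|S_{Y_N}-S_Y\|_{W^1}\le\pi\int_\T Y^{1/2}\,dm.
\]
\end{lemma}

\begin{proof}
With $v_N=H(Y\Re\zeta^N)$ we have
\[
(S_{Y_N}-S_Y)'=-H(Y)'\,(S_{Y_N}-S_Y)-\tfrac12v_N'S_{Y_N}.
\]
Since $S_{Y_N}\to S_Y$ pointwise and boundedly, and $H(Y)'$ is bounded, only the last term contributes to the limit. Now
\[
\zeta v_N'(r\zeta)=\sum_{k\ge1}\bigl(\widehat Y(k-N)+\widehat Y(k+N)\bigr)kr^{k-1}\zeta^k .
\]
The $L^1(dr\,dm)$ distance from this function to $Nr^{N-1}\zeta^NY(\zeta)$ is at most
\[
\sum_{j>-N}|\widehat Y(j)|\int_0^1\bigl|(N+j)r^{N+j-1}-Nr^{N-1}\bigr|\,dr+\sum_{|j|\ge N}|\widehat Y(j)|.
\]
This tends to $0$, because each integral is at most $2$ and tends to $0$ for fixed $j$. Moreover $Y_N\ge Y/2$, so $|S_{Y_N}|\le|S_Y|^{1/2}$. The last function is continuous on $\overline\D$ and equals $e^{-Y/2}$ on $\T$. Hence
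\[
\limsup_{N\to\infty}\frac12\int_\D|v_N'S_{Y_N}|\,dA\le\pi\int_\T Ye^{-Y/2}\,dm\le\pi\int_\T Y^{1/2}\,dm.\qedhere
\]
\end{proof}

\begin{prop}\label{permanent}
For rapidly increasing $(N_n)$, we have $S_\mu\in W^1$, and $S_{\mu|_U}$ has the permanence property for every open set $U\subset\T$.
\end{prop}

\begin{proof}
Fix smooth functions $p_j:\T\to[0,1]$, with $p_1=1$, such that the sets $\{p_j>0\}$ form a base for the topology of $\T$. Fix also $\theta$ with $\int_\T(1+\frac12\Re\zeta)^{1/2}dm<\theta<1$. For continuous $a$ and $b$ we have $\int a(\zeta)b(\zeta^N)\,dm\to\int a\,dm\int b\,dm$ as $N\to\infty$. Using this and Lemma \ref{oscillation}, we get for rapidly increasing $(N_n)$
\[
\int_\T X_n^{1/2}\,dm\le\theta^n,\qquad
\|S_{p_jX_{n+1}}-S_{p_jX_n}\|_{W^1}\le4\theta^n\quad(j\le n).
\]
Thus $S_{p_j\mu}\in W^1$ for every $j$.

As observed in \cite{LN}, an inner function $\Theta\in W^1$ has the permanence property. Indeed, the kernels $(1-\overline{\Theta(a)}\Theta(z))/(1-\bar az)$, $a\in\D$, belong to $W^1$, annihilate $[\Theta]$, and span a dense subspace of $H^2\ominus\Theta H^2$. So a bounded element of $[\Theta]$ lies in $\Theta H^2$, and hence in $\Theta H^\infty$.

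Now decompose $\lambda=\mu|_U$ by Theorem \ref{main}. If $\{p_j>0\}\subset U$, maximality gives $p_j\mu\le\lambda_P$. Since $\lambda_C\perp\lambda_P$ and $\lambda_C\le\mu$, the set $\{p_j>0\}$ is $\lambda_C$-null. These sets cover $U$, so $\lambda=\lambda_P$.
\end{proof}

\subsection{A cyclic divisor}
The next lemma and the method of its proof are due to Limani \cite{L}; see also \cite[Lemma 2.1]{CEZ}. The use of covering maps to produce inner functions of small Bloch norm is taken from \cite{AAN}.

\begin{lemma}\label{approx}
For $0<\varepsilon<1$ there are a function $q$ analytic near $\overline\D$ and a finite union $K\subset\T$ of closed arcs such that
\[
q(0)=1,\qquad\|q-1\|_\B<\varepsilon,\qquad m(\T\setminus K)<\varepsilon,\qquad|q|<\varepsilon\ \text{ on }K.
\]
\end{lemma}

\begin{proof}
Runge's theorem gives a polynomial $Q$ with $Q(0)=1$ and $|Q|<\varepsilon$ on an arc of measure greater than $1-\varepsilon$. Take a finite set $\Lambda\subset\D\setminus\{0\}$ such that $\D\setminus\Lambda$ contains no disc of radius $\eta$. Let $I:\D\to\D\setminus\Lambda$ be a covering map with $I(0)=0$. Its radial limits lie in $\T\cup\Lambda$, and each point of $\Lambda$ is attained only on a null set. So $I$ is inner, and it preserves $m$. By Bloch's theorem, $\|I\|_\B\le C\eta$ with an absolute constant $C$. If $\eta$ is small and $r<1$ is close to $1$, then $q(z)=Q(I(rz))$ satisfies $\|q-1\|_\B<\varepsilon$ and $m(\{|q|<\varepsilon\}\cap\T)>1-\varepsilon$. Choose $K$ inside this open set.
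\end{proof}

\begin{prop}\label{cyclic}
There is a compact set $E\subset\T$ such that, for rapidly increasing $(N_n)$, we have $\mu(E)>0$ and $S_{\mu|_E}$ is cyclic in $\B$.
\end{prop}

\begin{proof}
\step{1}{The set $E$}
Let $q_n,K_n$ be given by Lemma \ref{approx} with $\varepsilon=\varepsilon_n$, and put
\[
L_n=\{z\in\overline\D:|q_n(z)|\ge\varepsilon_n\},\qquad d_n=\operatorname{dist}(L_n,K_n)>0,\qquad\delta_n=\varepsilon_n/\|q_n\|_\infty.
\]
We choose the numbers $\varepsilon_n$ successively, so small that
\begin{equation}\label{eps}
\varepsilon_n\le e^{-4^n},\qquad\sum_{j>n}2^{j+1}\varepsilon_j\le d_n\delta_n/2\qquad(n\ge1).
\end{equation}
Set $E_n=K_1\cap\dots\cap K_n$ and $E=\bigcap_nE_n$.

\step{2}{The frequencies}
Fix $N_1,\dots,N_n$ and let $\nu_n=1_{E_n}X_n\,dm$. By \eqref{fourier}, $\mu\to X_n\,dm$ weak-star as $N_{n+1}\to\infty$, whatever the later frequencies are. The sets $K_n$ and $E_n$ have finite boundaries, so also $\mu(K_n)\to\int_{K_n}X_n\,dm$, and $\mu|_{E_n}\to\nu_n$ weak-star. The Herglotz kernels with $z\in L_n$ form a compact subset of $C(K_n)$. Hence, for rapidly increasing $(N_n)$,
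\[
\mu(\T\setminus K_n)\le2^{n+1}\varepsilon_n,\qquad\sup_{L_n}|H(\mu|_{E_n})-H(\nu_n)|\le\delta_n\qquad(n\ge1).
\]
By \eqref{eps} it follows that $\mu(E)>0$ and $\mu(E_n\setminus E)\le d_n\delta_n/2$. The kernel is bounded by $2/d_n$ on $K_n\times L_n$, so $\nu=\mu|_E$ satisfies
\begin{equation}\label{close}
|H(\nu)-H(\nu_n)|\le2\delta_n\quad\text{on }L_n.
\end{equation}

\step{3}{Approximating the constant $1$}
We have $|S_{\nu_n}|\ge e^{-2^n}$, so $u_n=q_nS_\nu/S_{\nu_n}$ belongs to $S_\nu H^\infty\subset[S_\nu]$, and
\[
|u_n-q_n|\le e^{2^n}|q_n|\,|S_\nu-S_{\nu_n}|\le2e^{2^n}\varepsilon_n\quad\text{in }\D.
\]
Outside $L_n$ the last inequality holds because $|q_n|<\varepsilon_n$. On $L_n$ it follows from \eqref{close}, since $|e^{-a}-e^{-b}|\le|a-b|$ when $\Re a,\Re b\ge0$. Thus $\|u_n-q_n\|_\infty\to0$. Therefore $\|u_n-1\|_\B\to0$, and $S_\nu$ is cyclic.
\end{proof}

\subsection{Failure of uniqueness without maximality}

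\begin{proof}[Proof of Theorem \ref{example}]
Let $(N_n)$ increase so rapidly that Propositions \ref{permanent} and \ref{cyclic} apply, that $N_1\ge2$, and that $w(t)\ge2^nt$ for $t\le2/N_n$. Then (ii) and (iii) hold and $\mu(E)>0$. Also $\mu(E)<1$, because $S_\mu$ is not cyclic.

It remains to check (i). Let $J$ be an arc with center $\zeta$ and measure $t$. If $t\ge2/N_1$, then $\mu(J)\le w(t)/w(2/N_1)$. Otherwise $2/N_{n+1}\le t<2/N_n$ for some $n\ge1$. The Fej\'er kernel $\Phi$ of degree $\lfloor1/t\rfloor-1$ is at least $1/(5t)$ on the arc of measure $t$ centered at $1$. By \eqref{fourier},
\[
\mu(J)\le5t\,(\Phi*\mu)(\zeta)=5t\,(\Phi*X_n)(\zeta)\le5\cdot2^nt\le5w(t).\qedhere
\]
\end{proof}

\end{document}
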